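# Dielectric resonances at high contrast: uniform asymptotics, analyticity, and scattering at resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Maxwell scattering by a body of arbitrary shape and permittivity $1+\tau$ as $|\tau|\to\infty$. We strengthen the main results of Ammari, Li and Zou in three ways.

1. The quasi-static spectrum locates the resonances with the optimal relative error $O(1/|\tau|)$, uniformly over all of the roughly $|\tau|^{3/2}$ subwavelength resonances. This remains true at all bounded frequencies away from the resonances of the perfect conductor, and we obtain a Weyl law.
2. The Puiseux branching allowed by their theorem never occurs, and every resonance width obeys an exact power law.
3. We obtain a far-field expansion that is valid at the resonance itself.

## 1. Introduction

### 1.1 Setting

Let $D\subset\mathbb R^3$ be a bounded Lipschitz open set of arbitrary topology, and let $D'=\mathbb R^3\setminus\overline D$. The permittivity is $1+\tau 1_D$ and the permeability is $1$. Fields in $L^2(D)=L^2(D;\mathbb C^3)$ are extended by zero. The pairing $(f,g)=\int f\cdot g$ is **bilinear**, and $^t$ denotes the corresponding transpose. Put

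$$
g_\omega(x)=\frac{e^{i\omega|x|}}{4\pi|x|},\qquad T(\omega)f=(\omega^2+\nabla\operatorname{div})(g_\omega*f)\big|_D,\qquad z^2=\frac1\tau,\qquad \omega=z\kappa .
$$

Either square root $z$ is allowed. As in [1], a *resonance* is a point $\omega$ where $z^2-T(\omega)$ is not invertible, and a *mode* is a nonzero element of the kernel. Resonances are counted with algebraic multiplicity [12]. The paper [1] works on divergence-free fields; this makes no difference, since $T(\omega)=-I$ on their orthogonal complement $\nabla H_0^1(D)$. The resonances of $\delta D$ are those of $D$ divided by $\delta$.

Let $X_1=\nabla H^1(D)$ and $X_0=X_1^\perp$, and let $P$ and $Q$ be the orthogonal projections onto $X_0$ and $X_1$. Thus $X_0$ consists of the fields whose zero extension is divergence-free. The operator $\Pi=-T(0)$ is invertible on $X_1$ (Lemma 1).

The quasi-static operator $Kf=P(g_0*f)$ is compact, positive and injective on $X_0$. Write

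$$
Ke_j=k_j^{-2}e_j,\qquad 0<k_1\le k_2\le\cdots,\qquad m_j=\frac12\int_D y\times e_j\,dy,
$$

where $(e_j)$ is a real orthonormal basis of $X_0$.

### 1.2 Previous results

For smooth $D$, Ammari, Li and Zou [1] proved the following.

* **Location** (Theorem 3.9). A resonance with $|\omega|\le c_0$ satisfies $|(\tau\omega^2)^{-1}-k_j^{-2}|\lesssim|\omega|+|\tau|^{-1}$ for some $j$. Its modes satisfy $\|QE\|\lesssim(|\omega|^2+|\tau|^{-1})\|E\|$. Since $k_j^{-2}\to0$, the first bound gives no information once $|\omega|\gtrsim|\tau|^{-1/3}$.
* **Existence and expansion** (Theorems 3.12 and 3.14). For each *fixed* $j$ there is a resonance $zk_j(1+O(1/\tau))$. It has a Puiseux series in $z$, with possible algebraic branching at $z=0$. The order of its imaginary part is not determined.
* **Scattering** (Theorem 4.10 and Corollary 4.11). For $\tau=\delta^{-2}$ and genus zero, the far field of $\delta D$ at a frequency $\kappa$ near a limiting resonance $k$ is approximately that of an electric and a magnetic dipole. This requires $|\kappa-k|\ge C\delta^2$, where the amplitude is $O(\delta)$.

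Later Maxwell results treat clusters detuned from a fixed limiting resonance [2] and periodic structures [3]. Recent work on the scalar model treats nonlinear media [4]. Frequency shifts and radiative widths were computed by formal perturbation methods by Van Bladel [5] and by Forestiere, Miano and Rubinacci [6], and the low-order formulas of Theorem 2 are of that kind. For elastic resonators, Li and Sini [7] prove a dichotomy of widths, and Gao [8] proves Lorentzian laws near a fixed cluster of resonances.

To my knowledge, [1] remains the best rigorous result on the three questions above for a Maxwell body of general shape.

### 1.3 New results

Call $\omega$ a *resonance of the perfect conductor* if $\operatorname{curl}\operatorname{curl}u=\omega^2u$ has a nonzero outgoing solution in $D'$ with zero tangential trace.

**Theorem 1 (uniform asymptotics).** *Let $\partial D$ be $C^2$. There is a closed discrete set $\Sigma\subset\mathbb C$ with $0\notin\Sigma$, depending only on $D$ and consisting of resonances of the perfect conductor, for which the following holds. If $D'$ is connected, then $\Sigma\cap\mathbb R=\emptyset$.*

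*Fix a compact set $\Omega\subset\mathbb C\setminus\Sigma$, and numbers $R>0$ and $0<\vartheta\le1$. There are $C$ and $\tau_0$ such that, for all complex $\tau$ with $|\tau|\ge\tau_0$:*

*(a) Every resonance $\omega\in\Omega$ and each of its modes $E$ satisfy*

$$
\min_j\Big|\frac{\tau\omega^2}{k_j^2}-1\Big|\le\frac C{|\tau|},\qquad \|QE\|\le\frac C{|\tau|}\|E\|.
$$

*If $\tau>0$, then also $0<-\operatorname{Im}\omega\le C|\omega|^2/\tau$.*

*(b) Let $\mathcal T=\{\kappa:|\operatorname{Im}\kappa|\le\vartheta\operatorname{Re}\kappa,\ \operatorname{Re}\kappa\le3R/|z|\}$, and suppose $z\mathcal T\subset\Omega$. List the resonances in $z\mathcal T$ as $\omega_1,\omega_2,\dots$ by increasing $\operatorname{Re}(\omega/z)$. For every $j$ with $k_j|z|\le R$, the resonance $\omega_j$ exists and*

$$
\Big|\frac{\omega_j}{zk_j}-1\Big|\le\frac{C\log(1+j)}{|\tau|}.
$$

*For $0<\rho\le R$,*

$$
\#\{j:|\omega_j|<\rho\}=(1+o(1))\frac{|D|}{3\pi^2}\rho^3|\tau|^{3/2}\qquad\text{as }\rho^2|\tau|\to\infty .
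$$

The hypothesis of (b) holds in two basic cases.

* If $R$ is small, take $\Omega=\{|\omega|\le5R\}$ and any large complex $\tau$. Using both signs of $z$ covers the whole subwavelength regime of [1].
* If $z>0$ and $D'$ is connected, then $R$ can be **arbitrary**. Take $\vartheta$ small and $\Omega=z\mathcal T$, which does not depend on $z$.

For the next two theorems $D$ is only Lipschitz. Fix a value $k$ of the sequence $(k_j)$, of any multiplicity, and put $J=\{j:k_j=k\}$.

**Theorem 2 (analyticity and widths).** *There are functions $\kappa_j(z)$, $j\in J$, holomorphic near $z=0$, with the following properties.*

*(a) For small $z\neq0$, the resonances with $\omega/z$ in a fixed neighbourhood of $k$ are exactly $z\kappa_j(z)$, $j\in J$, with multiplicity. They are first-order poles of $(z^2-T(\omega))^{-1}$.*

*(b) For a suitable choice of the basis $(e_j)_{j\in J}$,*

$$
\kappa_j(z)=k-\frac{k^5\alpha_j}{2}z^2-\frac{ik^6|m_j|^2}{12\pi}z^3+O(z^4),
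$$

*where $\alpha_j=\|u_j\|_{L^2(\mathbb R^3)}^2+(\Pi^{-1}Qu_j,Qu_j)>0$ and $u_j=g_0*e_j$.*

*(c) There are integers $\ell_j\ge1$ and numbers $\gamma_j>0$ such that, for real $z$,*

$$
\operatorname{Im}\kappa_j(z)=-\gamma_jz^{2\ell_j+1}(1+O(z^2)).
$$

*Moreover, $\ell_j=1$ if and only if $m_j\ne0$.*

Thus every ramification index $d_t$ in [1, Theorem 3.14] equals $1$, and every quality factor grows exactly like one of $\tau^{3/2},\tau^{5/2},\dots$. Since $\alpha_j>0$, the rate $1/|\tau|$ for the location in Theorem 1(a) is optimal for every shape.

For $\theta$ on the unit sphere $\mathbb S$ and real unit vectors $p\perp d$, define

$$
\mathcal R_\omega f(\theta)=(I-\theta\theta^t)\int_De^{-i\omega\theta\cdot y}f(y)\,dy,
$$

$$
A(z,\kappa)=\frac{z^3\kappa^2}{4\pi}\,\mathcal R_\omega\,(z^2-T(\omega))^{-1}\big[pe^{i\omega d\cdot y}\big]\in C(\mathbb S;\mathbb C^3).
$$

By the Lippmann–Schwinger equation, $A(\delta,\kappa)$ is the scattering amplitude of $\delta D$ with $\tau=\delta^{-2}$ for the incident wave $pe^{i\kappa d\cdot x}$. For general $\delta$ and $\tau$, the amplitude at frequency $\omega/\delta$ is $(\delta/z)A(z,\omega/z)$. Define also the dipole amplitude

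$$
A_0(\kappa)(\theta)=\frac{\kappa^2}{4\pi}\Big[(I-\theta\theta^t)\int_D\Pi^{-1}p+\sum_{j\ge1}\frac{\kappa^2\,m_j\cdot(d\times p)}{1-\kappa^2/k_j^2}\;m_j\times\theta\Big].
$$

The series converges by Bessel's inequality.

**Theorem 3 (scattering at resonance).** *In a fixed complex neighbourhood of $(z,\kappa)=(0,k)$,*

$$
A(z,\kappa)=\sum_{j\in J}\frac{z^{2\ell_j+1}\rho_j(z)}{\kappa_j(z)-\kappa}+z^3A_{\rm bg}(z,\kappa).
$$

*Here $\rho_j$ and $A_{\rm bg}$ are holomorphic and bounded uniformly in $d,p$, and $A_{\rm bg}(0,\cdot)$ is $A_0$ minus its principal part at $k$. There are real tangential fields $\Phi_j$, independent of $d,p$ and normalized in $L^2(\mathbb S)$, such that*

$$
\rho_j(0)=\frac{4\pi\gamma_j}{k}(-1)^{\ell_j}\,(\Phi_j(-d)\cdot p)\,\Phi_j .
$$

*In particular, put $\Gamma_j=-\operatorname{Im}\kappa_j(\delta)$. As $\delta\to0^+$, uniformly for all real $\kappa$ near $k$,*

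$$
A(\delta,\kappa)=\frac{4\pi}k\sum_{j\in J}\frac{\Gamma_j}{\kappa_j(\delta)-\kappa}\Big[(-1)^{\ell_j}(\Phi_j(-d)\cdot p)\Phi_j+O(\delta)\Big]+\delta^3A_{\rm bg}(0,\kappa)+O(\delta^4).\tag{1}
$$

*If $J=\{j\}$, the mean over $d$ and $p$ of the cross section $\|A(\delta,\kappa)\|_{L^2(\mathbb S)}^2$ is*

$$
\frac{2\pi}{k^2}\,\frac{\Gamma_j^2}{|\kappa-\kappa_j(\delta)|^2}+O(\delta).\tag{2}
$$

So the peak amplitude is of order one, even when $m_j=0$. The peak therefore lies in the frequency window excluded in [1]. Theorem 3 also covers positive genus, which is left open in [1, §4.1].

I do not know whether the logarithm in Theorem 1(b) is necessary. The constants in Theorems 2 and 3 depend on $k$.

## 2. Preliminaries

Put $r_\omega=\omega^{-2}(g_\omega-g_0-i\omega/4\pi)$. This function is entire in $\omega$, with $r_0=-|x|/8\pi$ and $-\Delta r_\omega=g_\omega$.

**Lemma 1.**

1. *$\Pi$ is real and symmetric, vanishes on $X_0$, and satisfies $c\le\Pi\le1$ on $X_1$ for some $c>0$.*
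2. *$T(\omega)=-\Pi+\omega^2N(\omega)$, where $N=N^t$ is entire, compact, and real for imaginary $\omega$. For $f\in X_0$, $N(\omega)f=(g_\omega*f)|_D$.*
3. *For $f\in X_0$, $\int f=0$ and $\int(\theta\cdot y)f\,dy=\big(\frac12\int y\times f\,dy\big)\times\theta$.*
4. *For real $\omega$, $\operatorname{Im}(T(\omega)f,\bar f)=\frac{\omega^3}{16\pi^2}\|\mathcal R_\omega f\|^2_{L^2(\mathbb S)}$.*
5. *For $\tau>0$ there are no resonances with $\operatorname{Im}\omega\ge0$.*

*Proof.* (1) By the Fourier transform, $\Pi$ is the compression to $D$ of the orthogonal projection $P_\nabla$ onto gradients in $L^2(\mathbb R^3)$. By Poincaré's inequality and Sobolev extension, each $f\in X_1$ is the restriction of some $\nabla\varphi$ with $\|\nabla\varphi\|_{L^2(\mathbb R^3)}\le C\|f\|$. Hence $\|f\|^2=(P_\nabla f,\nabla\bar\varphi)\le C\|P_\nabla f\|\|f\|$.

(2) The kernel of $N$ is $g_\omega I+\nabla^2r_\omega=O(|x|^{-1})$. The last assertion holds because $\operatorname{div}f=0$ in $\mathbb R^3$.

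(3) Test $f$ against $\nabla y_a$ and $\nabla(y_ay_b)$.

(4) Apply $\omega^2+\nabla\operatorname{div}$ to $\operatorname{Im}g_\omega(x)=\frac{\omega}{16\pi^2}\int_{\mathbb S}e^{i\omega\theta\cdot x}d\theta$.

(5) The case $\omega=0$ follows from (1). Otherwise, extend a mode $E$ to $\mathbb R^3$ by the formula defining $\tau T(\omega)E$. It solves $\operatorname{curl}\operatorname{curl}E=\omega^2(1+\tau1_D)E$. If $\operatorname{Im}\omega>0$, it decays exponentially, and integration against $\bar E$ gives $\omega^2\ge0$, which is impossible.

If $\omega$ is real, (4) shows that the far field vanishes, so $E=0$ near infinity by Rellich's lemma. The field is analytic in each component of $D$ and $D'$. If it vanishes on one side of $\partial D$ in a small ball, then it solves the constant-coefficient equation of the other side in the whole ball, and hence vanishes there. So $E=0$. ∎

Let $Y=(1-\Delta)^{-1}:X_0\to L^2(\mathbb R^3)$. It is real and compact, and $\|Yf\|=\|f\|_{H^{-2}(\mathbb R^3)}$. Take a real radial $\chi\in C_c^\infty$ equal to $1$ for $|x|\le\operatorname{diam}D$. The distributions

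$$
\mu_1=(1-\Delta)(\chi g_\omega),\qquad \mu_2=(1-\Delta)^2(\chi r_\omega)
$$

are each a Dirac mass plus an $L^1$ function that is entire in $\omega$. So $B_1(\omega)v=Q(\mu_1*v)$ and $B_2(\omega)v=\mu_2*v$ are entire families of bounded operators defined on $L^2(\mathbb R^3)$. By Lemma 1,

$$
QNP=B_1Y,\qquad PNQ=Y^tB_1^t,\qquad PNP=K+\omega^2Y^tB_2Y.\tag{3}
$$

With $S=z^{-1}P+Q$, it follows that

$$
F(z,\kappa):=S\,(z^2-T(z\kappa))\,S=F_0-V^tW(\omega)V,\tag{4}
$$

where, relative to $X_0\oplus X_1$ and $L^2(\mathbb R^3)\oplus X_1$,

$$
F_0=(I-\kappa^2K)\oplus(z^2+\Pi),\qquad V=\kappa\omega Y\oplus I,\qquad W=\begin{pmatrix}B_2&B_1^t\\B_1&\omega^2QNQ\end{pmatrix}.
$$

The family $F$ is entire in $(z,\kappa)$, is Fredholm of index zero for small $z$, and equals $F_0$ at $z=0$.

We use two facts from Gohberg–Sigal theory [12] about holomorphic Fredholm families that are invertible on a contour.

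* The total multiplicity of the characteristic values inside the contour is unchanged by continuous deformations that preserve invertibility on the contour.
* If $F-\tilde F$ has a fixed finite-dimensional range, the two totals differ by the winding number of $\det(F\tilde F^{-1})$.

## 3. The quasi-static spectrum

In Sections 3 and 4, $\partial D$ is $C^2$, with outer normal $\mathbf n$. We use the Gaffney inequality [9, Corollary 2.15]: on a bounded $C^{1,1}$ domain,

$$
\|v\|_{H^1}\le C\big(\|v\|+\|\operatorname{curl}v\|+\|\operatorname{div}v\|+\|\mathbf n\cdot v\|_{H^{1/2}}\big)\tag{5}
$$

whenever the right side is finite.

The next lemma is the main estimate behind Theorem 1. Let $P_n$, $n\ge0$, be the orthogonal projection onto the span of the $e_j$ with $n\le k_j<n+1$.

**Lemma 2.** $\|YP_n\|\le C(1+n)^{-2}$.

*Proof.* Let $g\in\operatorname{ran}P_n$, $f=Kg$ and $\mu=n+1$. It suffices to show that $\|g\|_{H^{-2}}\le C\|f\|$.

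Since $\int g=0$, the field $u=g_0*g$ belongs to $H^2(\mathbb R^3)$. Put $b=\operatorname{curl}u$. Then $\operatorname{div}u=0$, $\operatorname{curl}b=g$, and

$$
\|b\|^2_{L^2(\mathbb R^3)}=(K^{-1}f,\bar f)\le\mu^2\|f\|^2.\tag{6}
$$

In $D$, the field $u-f$ is a gradient, so $\operatorname{curl}f=b$ and $-\Delta f=g=K^{-1}f$. By (5) and the definition of $P_n$,

$$
\|f\|_{H^1(D)}+\|(\Delta+\mu^2)f\|_{L^2(D)}\le C\mu\|f\|.\tag{7}
$$

*Step 1: the boundary trace.* Let $s(x)=\operatorname{dist}(x,\partial D)$. Let $\varphi\in H^1(D)$ be supported in a collar of $\partial D$ where $s$ is $C^2$, and let $v$ be a component of $f$. The function $\mu^{-1}\sin(\mu s)\varphi$ belongs to $H^1_0(D)$. Integrate by parts twice, using $|\nabla s|=1$ and $\nabla s=-\mathbf n$ on $\partial D$. The terms of order $\mu$ cancel, leaving

$$
\int_{\partial D}v\varphi=\frac1\mu\int_D\sin(\mu s)\big[\varphi(\Delta+\mu^2)v+\nabla v\cdot\nabla\varphi\big]-\int_Dv\cos(\mu s)\operatorname{div}(\varphi\nabla s).
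$$

By (7), this is bounded by $C\|f\|\|\varphi\|_{H^1(D)}$. A fixed cutoff removes the support condition on $\varphi$. Green's formula now gives

$$
\Big|\int_D\operatorname{curl}f\cdot\psi\Big|\le C\|f\|\|\psi\|_{H^1(D)}\qquad\text{for all }\psi\in H^1(D).\tag{8}
$$

*Step 2: the exterior.* Let $\phi\in C_c^\infty(\mathbb R^3)$. Let $w$ be the orthogonal projection of $\operatorname{curl}\phi$ onto the curl-free fields in $L^2(D')$. This subspace contains $\bar b$ and the restrictions of all gradients of test functions. Hence

$$
\int_{D'}b\cdot\operatorname{curl}\phi=\int_{D'}b\cdot w,\qquad\operatorname{div}w=0,\qquad\mathbf n\cdot w=\mathbf n\cdot\operatorname{curl}\phi\ \text{ on }\partial D.
$$

Apply (5) to a cutoff of $w$ in the intersection of $D'$ with a large ball. This shows that $w$ is $H^1$ near $\partial D$, with norm at most $C\|\phi\|_{H^2}$. Extend $w$ into $D$ with the same trace and with $\|w\|_{H^1(D)}\le C\|\phi\|_{H^2}$.

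Now $\operatorname{curl}w\in L^2(\mathbb R^3)$ is divergence-free and vanishes on $D'$, so it lies in $X_0$. Therefore $\int_{\mathbb R^3}b\cdot w=(u,\operatorname{curl}w)=(f,\operatorname{curl}w)$, and

$$
(g,\phi)=\int_{\mathbb R^3}b\cdot\operatorname{curl}\phi=(f,\operatorname{curl}w)+\int_D\operatorname{curl}f\cdot(\operatorname{curl}\phi-w).
$$

By (8), this is at most $C\|f\|\|\phi\|_{H^2}$ in modulus. ∎

**Lemma 3.** *The counting function $n_0(t)=\#\{j:k_j<t\}$ satisfies $n_0(t)\sim|D|t^3/(3\pi^2)$ as $t\to\infty$.*

*Proof.* Let $\lambda_j^M$ be the eigenvalues of the Maxwell cavity form $\|\operatorname{curl}f\|^2$ on $X_0\cap H(\operatorname{curl},D)$. Let $\lambda_j^S$ be those of the Stokes operator $\mathcal S$, whose form is $\|\nabla f\|^2$ on $X_0\cap H_0^1(D)$. For each of these sequences, the number of terms below $t^2$ is asymptotic to $|D|t^3/(3\pi^2)$; see [10] and [11] respectively.

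The identity in (6) holds on $\operatorname{span}(e_1,\dots,e_j)$, and gives $\|\operatorname{curl}f\|^2_{L^2(D)}\le k_j^2\|f\|^2$ there. Also, for $f\in X_0$,

$$
(Kf,\bar f)=\sup_{0\neq\phi\in H^1(\mathbb R^3)}\frac{|(f,\phi)|^2}{\|\nabla\phi\|^2}\ge(\mathcal S^{-1}f,\bar f).
$$

By the min–max principle, $\lambda_j^M\le k_j^2\le\lambda_j^S$. ∎

## 4. Proof of Theorem 1

### 4.1 The set $\Sigma$

By Lemma 2, the series $Z=\sum_nYP_nK^{-1}P_nY^t$ converges in norm, so $Z$ is compact. Put

$$
\Lambda_\infty(\omega)=(-\omega^2Z)\oplus\Pi^{-1}.
$$

The operator $\Lambda_\infty W$ is strictly lower triangular up to a compact operator, and it is strictly lower triangular at $\omega=0$. So $I-\Lambda_\infty W$ is an entire Fredholm family of index zero that is invertible at $0$. Let $\Sigma$ be the set where it is not invertible. By the analytic Fredholm theorem, $\Sigma$ is closed and discrete.

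Let $\omega\in\Sigma$, and take $(v,q)\ne0$ in the kernel. With $\psi=B_2v+B_1^tq$, this means

$$
v=-\omega^2Z\psi,\qquad \Pi q=B_1v+\omega^2QNq.
$$

Put $f_n=-\sum_{i\le n}K^{-1}P_iY^t\psi$, so that $\omega^2Yf_n\to v$. We have $\|f\|_{H^{-1}}^2\le(Kf,\bar f)$ on $X_0$, and $\|K^{-1/2}P_iY^t\|\le C/(1+i)$ by Lemma 2. Hence $f_n$ converges in $H^{-1}(\mathbb R^3)$ to a divergence-free distribution $f$ supported in $\overline D$.

The fields $u_n=(\omega^2+\nabla\operatorname{div})\,g_\omega*(f_n+q)$ therefore converge in $H_{\rm loc}(\operatorname{curl},\mathbb R^3)$ to an outgoing field $u$ with

$$
\operatorname{curl}\operatorname{curl}u-\omega^2u=\omega^2(f+q).
$$

By (3), on $D$ we have

$$
Pu_n=\omega^2\big(Kf_n+\omega^2Y^tB_2Yf_n+Y^tB_1^tq\big)\to\omega^2(-Y^t\psi+Y^t\psi)=0,
$$

$$
Qu_n=-\Pi q+\omega^2B_1Yf_n+\omega^2QNq\to0.
$$

So $u=0$ in $D$, and its exterior tangential trace vanishes.

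If $u$ vanished identically, then $q=-f$ would lie in $X_0\cap X_1=\{0\}$. This would give $f=0$ and $v=0$, a contradiction. Thus $\omega$ is a resonance of the perfect conductor. If $D'$ is connected, Rellich's uniqueness theorem excludes real $\omega\ne0$.

### 4.2 Uniform invertibility

It will be useful to allow small shifts of the spectrum. Given numbers $\tilde k_j\in[k_j,k_j+\eta]$, define $\tilde Ke_j=\tilde k_j^{-2}e_j$. Define $\tilde F_0$ by replacing $K$ with $\tilde K$ in $F_0$, and put

$$
\tilde F=\tilde F_0-V^tWV,\qquad\tilde\Lambda=V\tilde F_0^{-1}V^t,\qquad\sigma(\kappa)=\min_j|\kappa-\tilde k_j|.
$$

**Lemma 4.** *There are $\eta\in(0,1]$ and $C,C_1>0$ with the following property. If*

$$
|z|\le\eta,\qquad\operatorname{Re}\kappa\ge0,\qquad z\kappa\in\Omega,\qquad\sigma(\kappa)>C_1|z|^2|\kappa|,
$$

*then $\|(I-\tilde\Lambda W)^{-1}\|\le C$, and $\tilde F$ is invertible with*

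$$
\tilde F^{-1}=\tilde F_0^{-1}+\tilde F_0^{-1}V^tW(I-\tilde\Lambda W)^{-1}V\tilde F_0^{-1}.\tag{9}
$$

*Proof.* The second diagonal block of $\tilde\Lambda-\Lambda_\infty$ is $O(|z|^2)$. The first is $\omega^2\sum_nYP_n\Theta P_nY^t$, where $\Theta$ multiplies $e_j$ by

$$
\frac{\kappa^2}{1-\kappa^2/\tilde k_j^2}+k_j^2=(k_j^2-\tilde k_j^2)+\frac{\tilde k_j^4}{\tilde k_j^2-\kappa^2}.
$$

By Lemma 2, the norm of the first block is at most

$$
C|\omega|^2\sum_{n\ge0}\Big(\frac{\eta}{(1+n)^3}+\max_{n\le k_j<n+1}\frac1{|\tilde k_j-\kappa||\tilde k_j+\kappa|}\Big),
$$

where an empty maximum is zero.

Since $\operatorname{Re}\kappa\ge0$, we have $|\tilde k_j+\kappa|\ge\max\{|\tilde k_j-\kappa|,\,c(1+|\kappa|)\}$. If $|n-|\kappa||\ge3$, the maximum in the sum is therefore at most

$$
C(1+|\kappa|)^{-1/2}\big(|n-|\kappa||-2\big)^{-3/2}.
$$

For each of the at most six other values of $n$, it is at most $C/((1+|\kappa|)\sigma(\kappa))$. Since $|\omega|^2(1+|\kappa|)^{-1/2}\le|\omega|^{3/2}|z|^{1/2}$, we obtain

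$$
\|\tilde\Lambda-\Lambda_\infty(\omega)\|\le C\Big(\eta+|z|^{1/2}+\frac{|z|^2|\kappa|}{\sigma(\kappa)}\Big).\tag{10}
$$

Both $W$ and $(I-\Lambda_\infty W)^{-1}$ are bounded on $\Omega$. Choose $\eta$ small and $C_1$ large, and use a Neumann series. Formula (9) is verified by multiplication. ∎

### 4.3 Proof of (a)

Let $\omega\in\Omega$ be a resonance, and choose the sign of $z$ so that $\operatorname{Re}\kappa\ge0$. Lemma 4 with $\tilde k_j=k_j$ gives

$$
\min_j|\kappa-k_j|\le C_1|z|^2|\kappa|.\tag{11}
$$

This implies the first estimate.

Let $E=f+q$ be a mode, with $f=PE$ and $q=QE$. Then $x=zf+q$ solves $Fx=0$, and $y:=Vx=(\omega^2Yf,q)$. Let $P'$ be the projection onto the span of the $e_j$ with $|k_j-\kappa|<1$. By Lemma 2, $\|YP'\|\le C(1+|\kappa|)^{-2}$.

The operator $F_0$ is invertible on the range of $I-P'$. So $F_0x=V^tWy$ gives

$$
y=VP'x+\Lambda'Wy,\qquad\Lambda'=VF_0^{-1}(I-P')V^t.
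$$

The proof of (10), with no shift, applies to $\Lambda'$. The retained $k_j$ have distance at least $1$ from $\kappa$. The omitted ones contribute $\omega^2YP'K^{-1}P'Y^t=O(|z|^2)$. Hence $\|\Lambda'-\Lambda_\infty\|\le C|z|^{1/2}$, and so

$$
\|y\|\le C\|VP'x\|=C|\omega|^2\|YP'f\|\le C|z|^2\|f\|.
$$

In particular $f\neq0$. Normalizing $\|f\|=1$, we get

$$
\|Yf\|\le C|\kappa|^{-2},\qquad\|q\|\le C|z|^2=C|\omega|^2|\kappa|^{-2}.\tag{12}
$$

This proves the second estimate.

Now let $\tau>0$. By (3), pairing the mode equation with $\bar E$ gives

$$
\frac{z^2\|E\|^2+(\Pi E,\bar E)}{\omega^2}=(Kf,\bar f)+\omega^2(B_2Yf,Y\bar f)+(B_1Yf,\bar q)+(q,B_1Y\bar f)+(Nq,\bar q).
$$

The operator $B_1(0)$ is real, and $B_2(0)$ and $N(0)$ are real and symmetric. On $\Omega$, each of the three families differs from its value at $0$ by $O(|\omega|)$. Take imaginary parts, use (12), and multiply by $|\kappa|^4$:

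$$
\tau|\operatorname{Im}\omega^2|\le C\big(|\operatorname{Im}\omega^2|+|\omega|^3\big).
$$

By (11), $|\operatorname{Re}\omega|\ge|\omega|/2$. So $|\operatorname{Im}\omega|\le C|\omega|^2/\tau$ for large $\tau$. The sign is given by Lemma 1(5). ∎

### 4.4 Proof of (b)

Put $h=|z|^2$, $M=5C_1$ and $\xi=1+2Mh$. Let $n(t)$ count the characteristic values of $F(z,\cdot)$ in $\mathcal T$ with $\operatorname{Re}\kappa<t$. We first prove

$$
|n(t)-n_0(t)|\le C_2\big(n_0(\xi t)-n_0(t/\xi)\big),\qquad0<t\le2R/|z|,\tag{13}
$$

by the artificial-gap method of Markus and Matsaev [13]. By left continuity, we may assume that no characteristic value in $\mathcal T$ has real part $t$.

*Step 1: opening a gap.* Put $r=Mht$. Set $\tilde k_j=t+r$ if $|k_j-t|<r$, and $\tilde k_j=k_j$ otherwise. This shift is allowed in Lemma 4 for small $z$, because $2r\le4MR|z|$. Let $P''$ be the projection onto the span of the shifted $e_j$, and let $\nu$ be its rank. Then $\nu\le n_0(\xi t)-n_0(t/\xi)$.

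Let $\mathcal C$ be the boundary of the triangle $\mathcal T\cap\{\operatorname{Re}\kappa\le t\}$, and put

$$
\mathcal G=\mathcal C\cup\{\kappa\in\mathcal T:|\operatorname{Re}\kappa-t|\le r/2\}.
$$

On $\mathcal G$ we have $|\kappa|\le2t$ and $\sigma(\kappa)>C_1h|\kappa|$. Indeed, $\sigma\ge r/2$ on the strip, $\sigma\ge\vartheta|\kappa|/2$ on the slanted sides, and $\sigma(0)>0$.

For $0\le s\le1$ we have $sz\mathcal T\subset\Omega$, so Lemma 4 shows that $\tilde F(sz,\cdot)$ is invertible on $\mathcal C$. Deforming to $s=0$, we see that $\tilde F(z,\cdot)$ has exactly $\#\{j:\tilde k_j<t\}$ characteristic values inside $\mathcal C$. This number differs from $n_0(t)$ by at most $\nu$. If $\nu=0$, this proves (13), so assume $\nu\ge1$.

*Step 2: the perturbation determinant.* By (11) and the choice of $t$, $F$ is also invertible on $\mathcal C$. We have

$$
\mathcal D(\kappa):=\det(F\tilde F^{-1})=\det(I+G(\kappa)),\qquad G=\kappa^2(\tilde K-K)P''\tilde F^{-1}P'',
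$$

and $G$ acts on a space of dimension $\nu$. On this space $\tilde F_0^{-1}$ is the scalar $\zeta=(1-\kappa^2/(t+r)^2)^{-1}$. On $\mathcal G$,

$$
|\zeta|\le\frac{2t}{|\kappa-t-r|}\le\frac4{Mh}.
$$

Lemma 2 gives $\|VP''\|\le C|z|$. So (9) yields $\|P''\tilde F^{-1}P''\|\le|\zeta|+Ch|\zeta|^2\le C|\zeta|$. Since $\|\tilde K-K\|\le Cr/t^3$,

$$
\|G(\kappa)\|\le\frac{C_3r}{|\kappa-t-r|}\qquad\text{on }\mathcal G.
$$

*Step 3: the winding number.* Put $L=2C_3$ and $I_L=\{t+iy:|y|\le Lr\}$. For small $h$, we have $\|G\|\le1/2$ on the closure of $\mathcal C\setminus I_L$. There $\operatorname{tr}\log(I+G)$ is a continuous logarithm of $\mathcal D$, of modulus at most $\nu$. So $\arg\mathcal D$ changes by at most $2\nu$ along this arc.

To treat $I_L$, put $\varphi(w)=c\,\mathcal D(t+irw)$, where $|c|=1$ and $\varphi(L)>0$. For small $h$, the fixed rectangle $|\operatorname{Re}w|<2L$, $|\operatorname{Im}w|<1/2$ corresponds to a subset of $\mathcal G$. On it $\varphi$ is holomorphic and $|\varphi|\le(1+2C_3)^\nu$, while $\varphi(L)\ge2^{-\nu}$.

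Map the rectangle conformally onto the unit disc, sending $L$ to $0$. Jensen's inequality shows that $\varphi(w)+\overline{\varphi(\bar w)}$ has at most $C\nu$ zeros on $[-L,L]$. Between consecutive zeros $\operatorname{Re}\varphi\neq0$, so $\arg\varphi$ changes by at most $\pi$. (This is Backlund's classical argument.)

The winding number of $\mathcal D$ is therefore $O(\nu)$, which proves (13).

*Step 4: matching the indices.* Let $k_j|z|\le R$, and put $m=\lceil C_4\log(1+j)\rceil$ with $C_4$ large. By Lemma 3, $n_0(2k_j)\le Cj$ and $j\le Ch^{-3/2}$. In particular $\xi^{2m+1}\le2$ for small $h$.

Suppose that $n(\xi^{2m+1}k_j)<j$. Put $a_i=n_0(\xi^{2i+1}k_j)-j+1\ge1$. For $1\le i\le m$, (13) at $t=\xi^{2i}k_j$ gives

$$
a_{i-1}\le n_0(t)-n(t)\le C_2(a_i-a_{i-1}).
$$

So $(1+1/C_2)^m\le a_m\le Cj$, which is false for large $C_4$.

Suppose instead that $n(\xi^{-2m}k_j)\ge j$. Put $a_i=j-n_0(\xi^{-2i}k_j)\ge1$. For $1\le i\le m$, (13) at $t=\xi^{1-2i}k_j$ gives

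$$
a_{i-1}\le n(t)-n_0(t)\le C_2(a_i-a_{i-1}).
$$

So $(1+1/C_2)^m\le a_m\le j$, which is again false.

Hence $\omega_j$ exists and $\xi^{-2m}k_j\le\operatorname{Re}(\omega_j/z)<\xi^{2m+1}k_j$. By (11), $|\operatorname{Im}(\omega_j/z)|\le Chk_j$. This proves the estimate in (b).

Finally, (13) and Lemma 3 give $n(t)\sim|D|t^3/(3\pi^2)$ as $t\to\infty$ with $t\le2R/|z|$, because then $\xi\to1$. By (11), $|\kappa|=(1+O(h))\operatorname{Re}\kappa$ at each characteristic value in $\mathcal T$. The Weyl law follows. ∎

## 5. Proof of Theorem 2

The point is that $T(\omega)$ is self-adjoint for *imaginary* $\omega$. We use Rellich's theorem [14, II §6 and VII §3]. It says that if a holomorphic family of bounded operators is real and symmetric for real values of the parameter, then an isolated eigenvalue of finite multiplicity splits into holomorphic eigenvalues. These have holomorphic eigenvectors that are real and orthonormal for real values of the parameter.

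*Step 1: block diagonalization.* By Lemma 1, $0$ is an isolated point of the spectrum of $T(0)$. The corresponding Riesz projection of $T(\omega)$ is $P_\omega=P+O(\omega^2)$. As in [14, I §4.6], put

$$
U(\omega)=\big(I-(P_\omega-P)^2\big)^{-1/2}\big(P_\omega P+(I-P_\omega)Q\big)=I+O(\omega^2).
$$

Then $UP=P_\omega U$, and $U$ is real and orthogonal for imaginary $\omega$. By analytic continuation, $U^{-1}=U^t$ for all small $\omega$.

The operator $U^tTU$ commutes with $P$. Since $\Pi P=0$, we have $PU^t\Pi UP=P(U^t-I)\Pi(U-I)P=O(\omega^4)$. Hence

$$
U^tT(\omega)U=\omega^2\hat K(\omega)\oplus\big(-\hat\Pi(\omega)\big),\qquad\hat K(0)=K,\quad\hat\Pi(0)=\Pi|_{X_1}.\tag{14}
$$

Both blocks are holomorphic, and $\hat K(\omega)$ is real and symmetric for imaginary $\omega$.

Apply Rellich's theorem to $s\mapsto\hat K(is)$ at the eigenvalue $k^{-2}$. We obtain holomorphic eigenpairs $\lambda_j(\omega),v_j(\omega)$, $j\in J$. Choose $e_j=v_j(0)$, and put $E_j=Uv_j$. Then

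$$
T(\omega)E_j=\omega^2\lambda_j(\omega)E_j,\qquad(E_i,E_j)=\delta_{ij},\tag{15}
$$

and $\lambda_j$ and $E_j$ are real for imaginary $\omega$.

*Step 2: the poles.* For $(z,\kappa)$ near $(0,k)$ with $z\ne0$, (14) gives

$$
(z^2-T(\omega))^{-1}=\sum_{j\in J}\frac{E_j(\omega)\,(E_j(\omega),\cdot\,)}{z^2(1-\kappa^2\lambda_j(\omega))}+U\big(z^{-2}M_0\oplus M_1\big)U^t.\tag{16}
$$

Here $M_0$ is the inverse of $I-\kappa^2\hat K(\omega)$ on the spectral complement of the $v_j$, extended by zero on their span, and $M_1=(z^2+\hat\Pi(\omega))^{-1}$. Both are holomorphic in $(z,\kappa)$, including at $z=0$, where

$$
M_0=\sum_{j\notin J}\frac{e_j\,(e_j,\cdot\,)}{1-\kappa^2/k_j^2},\qquad M_1=\Pi^{-1}.
$$

By the implicit function theorem,

$$
1-\kappa^2\lambda_j(z\kappa)=(\kappa_j(z)-\kappa)\,w_j(z,\kappa),\qquad\kappa_j(0)=k,\quad w_j(0,k)=2/k,\tag{17}
$$

with $\kappa_j$ and $w_j$ holomorphic. The decomposition (16) and the factorization (17) prove (a).

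For imaginary $z$ and real $\kappa$, the left side of (17) is real. By uniqueness of the root, $\kappa_j(z)$ is real for imaginary $z$. Thus both $\kappa_j$ and $\lambda_j$ have real even Taylor coefficients and imaginary odd ones.

*Step 3: the widths.* Put $a_j(\omega)=\mathcal R_\omega E_j(\omega)$. This is holomorphic with values in $C(\mathbb S;\mathbb C^3)$, and real for imaginary $\omega$. Since $E_j=v_j+O(\omega^2)$ with $v_j\in X_0$, Lemma 1(3) gives

$$
a_j(\omega)(\theta)=-i\omega\,m_j\times\theta+O(\omega^2).\tag{18}
$$

For small $\omega>0$, Lemma 1(4) gives

$$
\operatorname{Im}\lambda_j(\omega)\,\|E_j(\omega)\|^2=\frac{\omega}{16\pi^2}\|a_j(\omega)\|_{L^2(\mathbb S)}^2.\tag{19}
$$

If $a_j$ vanished identically, then $\lambda_j(\omega)$ would be positive. The point $\omega$ would then be a real resonance for $\tau=1/(\omega^2\lambda_j(\omega))>0$, contradicting Lemma 1(5). Hence

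$$
a_j(\omega)=(-i\omega)^{\ell_j}(b_j+O(\omega))\tag{20}
$$

for an integer $\ell_j\ge1$ and a real tangential field $b_j\ne0$. By (18), $\ell_j=1$ exactly when $m_j\ne0$. In that case $\|b_j\|^2=8\pi|m_j|^2/3$, where the norm is that of $L^2(\mathbb S)$.

By (19), the odd part of $\lambda_j$ begins with $i\|b_j\|^2\omega^{2\ell_j+1}/(16\pi^2)$. For real $z$, take imaginary parts in $\kappa_j^{-2}=\lambda_j(z\kappa_j)$. The even part of $\lambda_j$ has real coefficients, so it contributes $O(|z|\,|\operatorname{Im}\kappa_j|)$. Thus

$$
-2k^{-3}(1+O(z))\operatorname{Im}\kappa_j=\frac{\|b_j\|^2}{16\pi^2}(kz)^{2\ell_j+1}(1+O(z)).
$$

Since $\operatorname{Im}\kappa_j$ is an odd analytic function of real $z$, this proves (c), with

$$
\gamma_j=\frac{k^{2\ell_j+4}\|b_j\|^2}{32\pi^2}.\tag{21}
$$

*Step 4: the shift.* The $Q$-component of (15) gives $QE_j=\omega^2\Pi^{-1}Qu_j+O(\omega^3)$. Pairing (15) with $e_j$ gives

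$$
\lambda_j(\omega)(E_j,e_j)=(E_j,g_\omega*e_j)=k^{-2}(E_j,e_j)+(QE_j,Qu_j)+\omega^2(E_j,r_\omega*e_j).
$$

So the coefficient of $\omega^2$ in $\lambda_j$ is $(\Pi^{-1}Qu_j,Qu_j)+(e_j,\psi)$, where $\psi=r_0*e_j$.

We have $-\Delta\psi=u_j$ and $-\Delta u_j=e_j$. Since $\int e_j=0$, the fields $\psi,\nabla\psi,u_j,\nabla u_j$ are respectively $O(1),O(|x|^{-1}),O(|x|^{-2}),O(|x|^{-3})$ at infinity. Green's formula therefore gives $(e_j,\psi)=\|u_j\|^2_{L^2(\mathbb R^3)}$. Together with Step 3, this shows

$$
\lambda_j(\omega)=k^{-2}+\alpha_j\omega^2+\frac{i|m_j|^2}{6\pi}\omega^3+O(\omega^4).
$$

Substitution in $\kappa_j=\lambda_j(z\kappa_j)^{-1/2}$ proves (b). ∎

As a check, the lowest modes of the unit ball have $k=\pi$, $k^4\alpha_j=3$ and $|m_j|^2=12/\pi^3$. So $\kappa_j=\pi-\frac{3\pi}2z^2-i\pi^2z^3+O(z^4)$. This agrees with the Mie equation $\sin x/j_1(x)=\omega^2/(1-i\omega)$, where $x=\kappa\sqrt{1+z^2}$.

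## 6. Proof of Theorem 3

Insert (16) in the definition of $A$. Since $p\perp d$, we have $(E_j,pe^{i\omega d\cdot y})=a_j(\omega)(-d)\cdot p$. By (17) and (20), the $j$-th term of the sum contributes

$$
\frac{z\kappa^2}{4\pi}\,\frac{\big(a_j(\omega)(-d)\cdot p\big)\,a_j(\omega)}{(\kappa_j(z)-\kappa)\,w_j(z,\kappa)}=\frac{z^{2\ell_j+1}H_j(z,\kappa)}{\kappa_j(z)-\kappa},
$$

where $H_j$ is holomorphic and

$$
H_j(0,k)=\frac{(-1)^{\ell_j}k^{2\ell_j+3}}{8\pi}\,(b_j(-d)\cdot p)\,b_j .
$$

Set $\rho_j(z)=H_j(z,\kappa_j(z))$ and $\Phi_j=b_j/\|b_j\|$. Then (21) gives the stated value of $\rho_j(0)$. The quotient $(H_j(z,\kappa)-\rho_j(z))/(\kappa_j(z)-\kappa)$ is holomorphic, and $2\ell_j+1\ge3$. So replacing $H_j$ by $\rho_j$ changes $A$ by $z^3$ times a holomorphic function.

The $M_1$-term of (16) also contributes $z^3$ times a holomorphic function. So does the $M_0$-term, because by Lemma 1(3) both of its outer factors vanish at $\omega=0$:

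$$
\mathcal R_\omega Uf=-i\omega\Big(\frac12\int y\times f\Big)\times\theta+O(\omega^2)\|f\|\qquad(f\in X_0),
$$

$$
PU^t\big[pe^{i\omega d\cdot y}\big]=i\omega\sum_{j\geq1}\big(m_j\cdot(d\times p)\big)e_j+O(\omega^2).
$$

This proves the decomposition. All factors are bounded uniformly in $d$ and $p$ on a slightly smaller neighbourhood.

For fixed $\kappa\ne k$, the last two expansions and (18) show that $z^{-3}A(z,\kappa)\to A_0(\kappa)$ as $z\to0$. Hence

$$
A_0(\kappa)=\sum_{j\in J,\ \ell_j=1}\frac{\rho_j(0)}{k-\kappa}+A_{\rm bg}(0,\kappa),
$$

which identifies $A_{\rm bg}(0,\cdot)$.

Formula (1) follows from $\Gamma_j=\gamma_j\delta^{2\ell_j+1}(1+O(\delta^2))$. For real $\kappa$, each factor $\Gamma_j/(\kappa_j(\delta)-\kappa)$ has modulus at most $1$. Since $\Phi_j$ is tangential and normalized, the mean of $|\Phi_j(-d)\cdot p|^2$ over $d$ and $p\perp d$ is $1/(8\pi)$. Squaring (1) and averaging now gives (2). ∎
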